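# Universality of Barriers and Training Time in Empirical Risk Minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a non-convex empirical risk that depends on a parameter $\Theta\in\mathbb R^{p\times k}$ through the projections $\Theta^{\mathsf T}x_i$ of $n\asymp p$ independent feature vectors. Montanari and Saeed showed that its minimum is asymptotically unchanged when the features are replaced by Gaussian vectors with the same mean and covariance. The minimum, however, says nothing about the shape of the landscape or the cost of optimizing it.

We prove that these are universal too. The Gaussian model predicts the heights of barriers along paths of arbitrary length, the depth of the worst spurious valley, and the levels at which sublevel sets become connected. It also predicts the exponential rate of the time that simulated tempering, started at random, needs to reach given training and test errors. The features may have strongly dependent coordinates: we cover random features and neural tangent features, as well as independent entries.

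All these results follow from a universality theorem for weighted Dirichlet problems. Its proof constructs a signed coupling between the two data sets, using Wiener chaos calculus and the Capelli identities.

## 1. Introduction and main result

### 1.1 Problem statement

Let $z_1,\dots,z_n$ be independent standard Gaussian vectors in $\mathbb R^d$, and let $x_i=\phi(z_i)\in\mathbb R^p$. Let $g_1,\dots,g_n$ be i.i.d. Gaussian vectors with the mean and covariance of $x_1$. We write $X$ and $G$ for the matrices with these rows. The empirical risk is
$$
\widehat R_n(\Theta;X)=\frac1n\sum_{i=1}^n\ell(\Theta^{\mathsf T}x_i,\varepsilon_i)+r(\Theta),\qquad \Theta\in\mathcal C_p\subseteq\mathbb R^{p\times k}. \tag{1}
$$

By [MS22], the minima of $\widehat R_n(\cdot\,;X)$ and $\widehat R_n(\cdot\,;G)$ agree asymptotically when the feasible projections of $x_1$ are asymptotically normal. No convexity is required. Without convexity, though, the minimum may be out of reach of training. Two examples show what else one would like the Gaussian model to predict.

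**Example 1 (Barriers).** The barrier between two parameters is
$$
\mathrm{Bar}(\Theta,\Theta';X)=\inf_\gamma\max_{t\in[0,1]}\widehat R_n(\gamma(t);X),
$$
where $\gamma$ ranges over continuous paths in $\mathcal C_p$ from $\Theta$ to $\Theta'$. A net of $\mathcal C_p$ has $e^{O(n)}$ points, but it carries doubly exponentially many paths. Replacing the infimum by a free energy therefore does not approximate it.

**Example 2 (Hitting times).** A Metropolis algorithm may need $e^{cn}$ steps to reach a given risk. It reuses the same data at every step, so errors in a step-by-step comparison of the two models accumulate long before it stops.

Both quantities are governed by effective conductances in networks whose weights are Gibbs factors. We prove that all such conductances are universal on the exponential scale.

Our condition on the features is asymptotic normality, imposed degree by degree. For a square-integrable function $f(z)$, let $f^{(q)}$ be its Hermite component of degree $q$.

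**Definition 1.** Put $f_\theta=\theta^{\mathsf T}\phi$. Compact sets $\mathcal S_p\subseteq\mathbb R^p$ of bounded Euclidean radius form a *Hermite domain of Gaussianity* if

1. $\displaystyle\lim_{Q\to\infty}\limsup_{n\to\infty}\sup_{\theta\in\mathcal S_p}\sum_{q>Q}\mathbb E\big[(f_\theta^{(q)})^2\big]=0$;
2. for each $q\ge2$, the fourth cumulant of $f^{(q)}_\theta(z)$ tends to zero, uniformly over $\theta\in\mathcal S_p$.

By the fourth moment theorem [NP05], condition 2 says that each Hermite component is asymptotically normal. By [PT05], the two conditions imply the pointwise normality assumed in [MS22]. Section 4 verifies them for all three feature models of that paper.

### 1.2 Main technical result

The integer $k$ and the constant $\mathsf K$ are fixed. Everything else, including $d$, may depend on $n$.

**Assumption 1 (Regime).** $\mathsf K^{-1}\le p/n\le\mathsf K$.

**Assumption 2 (Features).** $\|\mathbb E\,x_1x_1^{\mathsf T}\|_{\rm op}\le\mathsf K$ and $\mathbb P(\|X\|_{\rm op}\le\mathsf K\sqrt n)\to1$.

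**Assumption 3 (Domain).** $\mathcal S_p$ is a Hermite domain of Gaussianity.

**Definition 2.** A *network* consists of a $\sigma$-finite measure space $(E,\nu)$, a nonempty affine subspace $\mathcal A\subseteq L^2(\nu)$, and the following data, measurable in $e\in E$:

- a matrix $\Theta_e\in\mathcal S_p^k$;
- $\mathsf K$-Lipschitz functions $\ell_{e,1},\dots,\ell_{e,n}:\mathbb R^k\to\mathbb R$ that vanish at the origin.

Its *capacity*, which we assume to be positive, is
$$
\mathrm{Cap}(X)=\inf_{F\in\mathcal A}\int_E F(e)^2\exp\Big\{-\sum_{i=1}^n\ell_{e,i}(\Theta_e^{\mathsf T}x_i)\Big\}\,\nu(de).
$$

Regularizers and additive constants are absorbed into $\nu$. If $\mathcal A=\{1\}$, the capacity is a partition function. If $E$ is the edge set of a graph and $\mathcal A$ consists of the gradients of potentials equal to $1$ and $0$ at two terminals, it is an effective conductance. Capacities of Langevin diffusions are of the same form.

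**Theorem 1.** *Under Assumptions 1–3, for every $\delta>0$ and any coupling of $X$ and $G$,*
$$
\lim_{n\to\infty}\ \sup_{\text{networks}}\ \mathbb P\Big(\big|\log\mathrm{Cap}(X)-\log\mathrm{Cap}(G)\big|>\delta n\Big)=0 .
$$

There is no restriction on the size or the geometry of the network.

### 1.3 Proof technique

The proof in [MS22] uses the fact that a free energy sees one sample, approximately, through boundedly many replicas drawn from a Gibbs measure. The derivatives of $\log\mathrm{Cap}$ involve an arbitrary orthogonal projection instead of a probability measure, so that argument is unavailable.

We transport the minimizer $F$ from one model to the other. Let $H^X$ and $H^G$ be the total losses of a parameter in the two models. We construct a *single* linear operator $T$, acting on functions of the data, such that
$$
T1=1,\qquad \big\|e^{H^G}\,T\,e^{-H^X}\big\|_{L^2\to L^2}\le e^{o(n)}\quad\text{for all parameters at once.}
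$$
A coupling that kept the two landscapes uniformly close would give such an operator, by conditional expectation. Our $T$ need not preserve positivity, and we call it a *signed coupling*. Linearity is enough, because the constraint $F\in\mathcal A$ is affine.

The operator has two ingredients.

- A *flow* rotates a Hermite component of each sample into an independent Gaussian vector. It makes an error of order one per sample. Summed over samples, this error is controlled by the number of boxes near the diagonal of a Young diagram attached to the state.
- A *filter*, built from Capelli operators, strongly damps those boxes. Each Capelli operator has order two along any one direction in feature space. Since all samples are tested along the same direction, conjugating the filter by $e^H$ costs very little.

### 1.4 Organization and notation

Section 2 discusses earlier work. Section 3 states the consequences for learning, and Section 4 treats specific features. All proofs are in Section 5.

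Constants $C$ depend only on fixed parameters, and $C(m)$ may also depend on $m$. We write $f^{(q)}=I_q(f_q)=\langle f_q,\mathrm{He}_q(z)\rangle$, where $f_q$ is a symmetric tensor. Thus $\|f^{(q)}\|_{L^2}^2=q!\|f_q\|_F^2$.

Let $\|f_q\|_\flat$ be the largest operator norm of the $d^r\times d^{q-r}$ flattenings $M_r$ of $f_q$, over $0<r<q$, with $\|f_1\|_\flat=0$. The fourth cumulant of $I_q(f_q)$ is comparable to $\sum_r\mathrm{tr}[(M_rM_r^{\mathsf T})^2]$, with constants depending on $q$ [NP12, Lemma 5.2.4]. Under Assumption 2, condition 2 of Definition 1 is therefore equivalent to
$$
\sup_{\theta\in\mathcal S_p}\|(f_\theta)_q\|_\flat\to0\quad\text{for every }q. \tag{2}
$$

## 2. Related literature

Universality of optimal values for independent entries is studied in [KM11, OT18, HS23]; the last paper includes bilinear min–max problems. For dependent features, Hu and Lu [HL23] treated strongly convex problems with random features. Montanari and Saeed [MS22] removed convexity and covered neural tangent features. Wen et al. [WHLFM25] use Wiener chaos expansions to study risk minimization in the quadratic scaling. None of these results addresses connectivity or hitting times.

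Universality of dynamics on bounded time intervals is known for spin glasses [DLZ21] and for gradient flows in learning [CCM21], in both cases with independent entries. Han [Han25] follows gradient descent over long horizons when $n/p$ is large, and [GJ25] treats scaling limits of online stochastic gradient descent. Exponentially slow relaxation has been proved for Gaussian spin glasses [BJ18]. We are not aware of an earlier universality theorem for barriers or exponential running times with dependent features.

Several of our tools come from elsewhere.

- The use of capacities to estimate hitting times is standard in metastability [BH15].
- Conjugation by exponential weights is Davies' method [Dav89].
- The signed coupling is analogous to a negative-weight adversary matrix in quantum query complexity [HLS07], where capacities correspond to span programs [Rei09].
- The generator of our flow is modeled on the Fock–Tani transformation, which exchanges composite and elementary particles [Gir75].

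## 3. Universality in statistical learning

Throughout this section Assumptions 1–3 hold and $\mathcal C_p\subseteq\mathcal S_p^k$ is compact. In (1), the functions $r$ and $\ell(\cdot,\varepsilon)$ are $\mathsf K$-Lipschitz. The two models share the noise variables $\varepsilon_i$, which are independent of $(X,G)$. As in [MS22], a teacher is included by fixing some columns of $\Theta$.

### 3.1 Universality of the landscape

For sets $\mathcal U,\mathcal U'$, let $\mathrm{Bar}(\mathcal U,\mathcal U';X)$ be the infimum of the barriers between their points. The depth of the worst spurious valley is
$$
\mathrm{Dep}(X)=\sup_{\Theta,\Theta'\in\mathcal C_p}\Big\{\mathrm{Bar}(\Theta,\Theta';X)-\max\big(\widehat R_n(\Theta;X),\widehat R_n(\Theta';X)\big)\Big\}.
$$
This is the critical depth in the theory of simulated annealing [HS88]. Let $\mathrm{Conn}(s,t;X)$ be the event that any two points with risk at most $s$ are joined by a path along which the risk is at most $t$. This property is often called mode connectivity.

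**Theorem 2.** *Suppose $\mathcal C_p$ is convex.*

*(a) For deterministic nonempty sets $\mathcal U,\mathcal U'\subseteq\mathcal C_p$, $\ \mathrm{Bar}(\mathcal U,\mathcal U';X)-\mathrm{Bar}(\mathcal U,\mathcal U';G)\to0$ in probability.*

*(b) $\mathrm{Dep}(X)-\mathrm{Dep}(G)\to0$ in probability.*

*(c) For all $s,t$ and $\delta>0$, $\ \mathbb P\big(\mathrm{Conn}(s,t;G)\setminus\mathrm{Conn}(s-\delta,t+\delta;X)\big)\to0$. The same holds with $X$ and $G$ exchanged.*

### 3.2 Universality of the training time

We consider simulated tempering [MP92]. Choose the following, independently of the data:

- an initialization law $\nu_0$ on $\mathcal C_p$;
- a $\nu_0$-reversible proposal kernel $P$, such as a small random step or a coordinate flip;
- inverse temperatures $0=\beta_0<\dots<\beta_m\le\mathsf K$, with $\log m=o(n)$.

Let $p_j=e^{-n\beta_j\widehat R_n}/Z_j$ be the Gibbs density with respect to $\nu_0$. The chain has states $(\Theta,j)$ and starts at level $j=0$. Whenever it is at level $0$, it first redraws $\Theta$ from $\nu_0$.

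At each step it proposes, with probability $1/3$ each, $(\Theta,j+1)$, $(\Theta,j-1)$, or $(\Theta',j)$ with $\Theta'\sim P(\Theta,\cdot)$. It accepts by the Metropolis rule for the weights $p_j(\Theta)$, rejecting levels outside $\{0,\dots,m\}$.

Fix a deterministic measurable set $\mathcal U\subseteq\mathcal C_p$, for instance a sublevel set of the test error. Let $\mathrm{Time}(t;X)$ be the expected number of steps, given the data, until the chain reaches a state with $j\ge1$, $\Theta\in\mathcal U$ and $\widehat R_n(\Theta;X)\le t$.

**Theorem 3.** *For all $t\in\mathbb R$ and $a,\delta>0$,*
$$
\mathbb P\Big(\mathrm{Time}(t;G)\le e^{an}\ \text{ and }\ \mathrm{Time}(t+\delta;X)>e^{\delta n}\,\mathrm{Time}(t;G)\Big)\to0 .
$$
*The same holds with $X$ and $G$ exchanged.*

Thus, up to an arbitrarily small change in the target risk, the two models have the same running-time exponent. In particular, exponential lower bounds for this algorithm on Gaussian data carry over to the features of Section 4.

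**Remark.** These results concern the exponential scale, so they do not distinguish polynomial from subexponential time. They also do not describe a chain started at random at one fixed temperature.

## 4. Some feature distributions and their Hermite domains

Let $\alpha_n\to0$ be arbitrary and let $\gamma\sim\mathcal N(0,1)$. The matrix $W$ below is deterministic, has unit columns $w_j$, and has bounded operator norm. The random weights of [MS22] have this property with high probability, and one conditions on them.

**Proposition 1.** *Under Assumption 1, Assumptions 2 and 3 hold in each of the following cases, for any fixed $\mathsf R$.*

*(a) Random features. Here $x=\sigma(W^{\mathsf T}z)$, where $\sigma$ is a fixed Lipschitz function with $\mathbb E\sigma(\gamma)=0$, and*
$$\mathcal S_p=\{\|\theta\|_2\le\mathsf R,\ \|\theta\|_\infty\le\alpha_n\}.$$

*(b) Independent entries. Here $x=\Sigma^{1/2}\bar x$, where $\|\Sigma\|_{\rm op}$ is bounded and $\bar x$ has i.i.d. entries from a fixed centered subgaussian law, and*
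$$\mathcal S_p=\{\|\theta\|_2\le\mathsf R,\ \|\Sigma^{1/2}\theta\|_\infty\le\alpha_n\}.$$

*(c) Neural tangent features. Here $x=\sigma'(W^{\mathsf T}z)\otimes z$ with $W\in\mathbb R^{d\times m}$. The fixed function $\sigma'$ is bounded and Lipschitz, with $\mathbb E\sigma'(\gamma)=\mathbb E\gamma\sigma'(\gamma)=0$. Writing $\theta$ as a $d\times m$ matrix $T_\theta$,*
$$\mathcal S_p=\{\|T_\theta\|_F\le\mathsf R,\ \|T_\theta\|_{\rm op}\le\alpha_n\}.$$

These domains include the ones used in [MS22]. For other smooth maps, such as deep networks, one can check the hypothesis of the second-order Poincaré inequality [Cha09].

**Proposition 2.** *Both conditions of Definition 1 hold if $\sup_{\theta\in\mathcal S_p}\mathbb E\|\nabla f_\theta\|_2^2$ is bounded and $\sup_{\theta\in\mathcal S_p}\mathbb E\|\nabla^2f_\theta\|_{\rm op}^2\to0$.*

## 5. Proofs

### 5.1 The signed coupling, and proof of Theorem 1

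Fix $1\le q\le Q$. Let $\mathcal K$ be the space of Hermite polynomials of pure degree $q$ in $z$, with the $L^2$ inner product. We identify it isometrically with the symmetric tensors through $I_q(f_q)\mapsto\sqrt{q!}\,f_q$.

Let $\xi$ be a standard Gaussian vector in $\mathcal K$, independent of $z$. Let $\mathcal H$ be the complex $L^2$ space of $(z,\xi)$.

A pair of functions $f=I_q(f_q)$ and $\tilde f=\sum_{q<q'\le Q}I_{q'}(f_{q'})$ is *$\eta$-flat* if both have $L^2$ norm at most $\mathsf K$ and $\|f_{q'}\|_\flat\le\eta$ for $q\le q'\le Q$. For such a pair, put
$$
u=f(z),\qquad v=\langle f,\xi\rangle,\qquad w=\tilde f(z).
$$
Fix a real $\chi\in C_c^\infty(\mathbb R)$. For $a\in\mathbb C$ with $|a|\le\mathsf K$, define
$$
h_t=\mathrm{Re}\big(a\,e^{\mathrm i(u\cos t+v\sin t+w)}\big)\,\chi(u^2+v^2),\qquad\text{so that}\qquad\partial_th_t=v\,\partial_uh_t-u\,\partial_vh_t. \tag{3}
$$
Let $H_t$ be the sum of these functions over $n$ independent samples $(z_i,\xi_i)$. All samples use the same pair $(f,\tilde f)$, but each has its own coefficient $a_i$.

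**Proposition 3 (Signed coupling).** *Fix $q,Q,\mathsf K,\chi$ and $\epsilon>0$. There exist $\eta>0$ and $n_0$ with the following property. For all $n\ge n_0$ and all $d$, there is a bounded operator $T$ on $\mathcal H^{\otimes n}$ with $T1=T^*1=1$ and*
$$
\big\|e^{H_{\pi/2}}\,T\,e^{-H_0}\big\|\le e^{\epsilon n} \tag{4}
$$
*for every $\eta$-flat pair and all coefficients $|a_i|\le\mathsf K$.*

We prove this in Sections 5.2–5.5. Taking $a_i=0$ gives $\|T\|\le e^{\epsilon n}$.

By the three-lines theorem, $\log\|e^{H'}Te^{-H}\|$ is convex in the pair of bounded real functions $(H,H')$. Indeed, imaginary exponents give unitary multipliers. Hence (4) extends to convex combinations of pairs $(H_0,H_{\pi/2})$.

**Proof of Theorem 1.** Fix $\alpha\in(0,1)$ and write $L_e=\sum_i\ell_{e,i}(\Theta_e^{\mathsf T}x_i)$. Changing every $L_e$ by at most $\tau$ changes $\log\mathrm{Cap}$ by at most $\tau$. All estimates below are uniform over networks.

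*Step 1: discretization.* Round each $\Theta_e$ to an $\alpha$-net $\mathcal N\subseteq\mathcal S_p^k$ of size at most $e^{C(\alpha)n}$. Then replace each $\ell_{e,i}(y)$ by a trigonometric polynomial
$$
\sum_{\omega\in\Omega}\mathrm{Re}\big(a_{e,i,\omega}\,e^{\mathrm i\langle\omega,y\rangle}\big),
$$
with error at most $C\alpha(1+\|y\|^2)$. To obtain it, cut the function off between radii $1/\alpha$ and $2/\alpha$, periodize, and take a Fejér mean. The finite set $\Omega$ and the bound on the coefficients depend only on $\alpha$.

With high probability, $\|X\|_{\rm op}$ and $\|G\|_{\rm op}$ are at most $C\sqrt n$. On that event, these changes move each $L_e$ by at most $C\alpha n$ in both models. From now on we use the modified network, whose losses are bounded and Lipschitz.

We will use the following Chernoff bound. Suppose that, for each $\Theta\in\mathcal N$, the variables $Y_{\Theta,i}\in[0,1]$ are independent with means at most $\vartheta$. Then
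$$
\mathbb P\Big(\max_{\Theta\in\mathcal N}\sum_iY_{\Theta,i}\ge\tau n\Big)\le|\mathcal N|\,(e\vartheta/\tau)^{\tau n}. \tag{5}
$$
For each fixed $\tau>0$, this tends to zero if $\vartheta$ is small enough.

*Step 2: hybrids.* For each $q$, let $\xi^{(q)}$ be an independent standard Gaussian vector in the space of Hermite polynomials of degree $q$. Let $g^{(q)}$ have coordinates $\langle\phi_j^{(q)},\xi^{(q)}\rangle$. Then $g=\mathbb Ex+\sum_{q\ge1}g^{(q)}$ has the required Gaussian law. Define
$$
x^{[q]}=\mathbb Ex+\sum_{1\le q'\le q}g^{(q')}+\sum_{q<q'\le Q}\phi^{(q')}(z).
$$
By condition 1 of Definition 1 and (5), we can fix $Q$ so that, with high probability, passing from $X$ to $X^{[0]}$ or from $G$ to $X^{[Q]}$ changes every $L_e$ by at most $\alpha n$.

*Step 3: one degree.* Put $\alpha'=\alpha/Q$. We compare $X^{[q-1]}$ with $X^{[q]}$. For $\Theta\in\mathcal N$ and $\omega\in\Omega$,
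$$
\langle\Theta\omega,x^{[q-1]}\rangle=b+u+w,\qquad\langle\Theta\omega,x^{[q]}\rangle=b+v+w .
$$
Here $b$ depends only on $\xi^{(1)},\dots,\xi^{(q-1)}$. After enlarging $\mathsf K$, (2) shows that the pair defining $u,v,w$ is $\eta$-flat for any fixed $\eta$ and all large $n$.

Multiply the corresponding trigonometric terms by $\chi(u^2+v^2)$, where $0\le\chi\le1$ equals one on a large interval. By Chebyshev's inequality and (5), this changes all $L_e$ by at most $\alpha'n$ with high probability.

Call the resulting weights $e^{2H_e^0}$ and $e^{2H_e^1}$, and their capacities $\mathrm{Cap}_0$ and $\mathrm{Cap}_1$. Put $m_j=\mathbb E\log\mathrm{Cap}_j$. McDiarmid's inequality gives a constant $c>0$ with
$$
\mathbb P\big(|\log\mathrm{Cap}_j-m_j|>\alpha'n\big)\le2e^{-cn}. \tag{6}
$$

Take $T$ from Proposition 3 with $\epsilon=\min(c/4,\alpha')$, acting trivially on the lower-degree Gaussian variables. Conditionally on those variables, $(H_e^0,H_e^1)$ is an average over $\omega$ of pairs $(H_0,H_{\pi/2})$ with bounded coefficients. Hence $\|e^{H_e^1}Te^{-H_e^0}\|\le e^{\epsilon n}$ for every $e$.

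Let $\mathcal B=\{\log\mathrm{Cap}_0\le m_0+\alpha'n\}$. The $H_e^0$ are combinations, with bounded coefficients, of finitely many bounded random variables. So we can partition $\mathcal B$ into finitely many events $\mathcal B_l$ and choose $F_l\in\mathcal A$ that attains $\mathrm{Cap}_0$ within a factor of two on $\mathcal B_l$.

The function $\widetilde F=\sum_l(\mathrm{Re}\,T1_{\mathcal B_l})F_l$ lies in $(\mathrm{Re}\,T1_{\mathcal B})\,\mathcal A$ wherever $\mathrm{Re}\,T1_{\mathcal B}\ne0$. Therefore
$$
\mathbb E\big[(\mathrm{Re}\,T1_{\mathcal B})^2\,\mathrm{Cap}_1\big]\le\int\mathbb E\big[\widetilde F(e)^2e^{2H_e^1}\big]\nu(de)\le2e^{2\epsilon n}\,\mathbb E[1_{\mathcal B}\mathrm{Cap}_0]\le2e^{m_0+3\alpha'n}.
$$
On the other hand, $\|T1_{\mathcal B}-1\|_{L^2}\le e^{\epsilon n}\,\mathbb P(\mathcal B^c)^{1/2}\to0$. Together with (6), this gives $m_1\le m_0+4\alpha'n+O(1)$.

Taking adjoints in (4), with $a_i$ replaced by $-a_i$, gives the reverse inequality in the same way.

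Summing over $q\le Q$, we find that $\log\mathrm{Cap}(X)$ and $\log\mathrm{Cap}(G)$ lie within $C\alpha n$ of one deterministic number, with high probability. Since $\alpha$ is arbitrary, the theorem follows. ∎

### 5.2 The flow on one sample

In Sections 5.2–5.5, constants $C$ depend only on $Q,\mathsf K,\chi$, and $\eta\le1$.

Let $\nabla$ be the gradient in $z$, and let $N$ be the Hermite degree operator on $\mathcal H$. Define two operators from $\mathcal H$ to $\mathcal H\otimes\mathcal K$, and a skew-symmetric generator, by
$$
B=\nabla^q/\sqrt{q!},\qquad c=\nabla_\xi,\qquad\mathcal G=c^*B-B^*c .
$$
None of them depends on $(f,\tilde f)$. We use the bound $\|\nabla^r\psi\|\le\|N^{r/2}\psi\|$ throughout.

Now fix an $\eta$-flat pair. Choose a unit vector $e_0\in\mathcal K$ with $f\in\mathbb Re_0$, and put $\mathcal K'=e_0^\perp$. Let $c'$ be the $\mathcal K'$-component of $c$. Let $\mathcal H_0$ be the $L^2$ space of $(z,\langle e_0,\xi\rangle)$. Operators on $\mathcal H_0$ are extended to $\mathcal H$ by tensoring with the identity.

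On $\mathcal K\otimes\mathcal K^{\otimes M}$, let $\tau_b$ exchange the first factor with the $b$-th of the remaining factors, and put $J_M=\sum_{b\le M}\tau_b$. For $D:\mathcal H_0\to\mathcal H_0\otimes\mathcal K$, define
$$
\|D\|_\sharp=\max\Big\{\|D\|,\ \sup_{M\ge1}\frac{\|J_M(D\otimes I_{\mathcal K^{\otimes M}})\|}{\eta M+\sqrt M}\Big\}.
$$
For bounded operators $U,U'$ on $\mathcal H_0$,
$$
\|UDU'\|_\sharp\le\|U\|\|D\|_\sharp\|U'\|,\qquad\|D\|_\sharp\le\|D\|/\eta,\qquad\|e_0^*D\|\le\eta\|D\|_\sharp. \tag{7}
$$
For the last bound, apply $J_M$ to $D\psi\otimes e_0^{\otimes M}$, project onto $e_0^{\otimes(M+1)}$, and let $M\to\infty$.

For $s\in\mathbb R^3$, let $y_s=s_1u+s_2v+s_3w$. We also write $f$ for the map $\psi\mapsto\psi\otimes f$.

**Lemma 1.** *The operator $D_s=[B,y_s]-s_1f$ satisfies $\|D_s(1+N)^{-Q}\|_\sharp\le C|s|$.*

*Proof.* The operator $B$ commutes with $v$. Multiplication by a Hermite polynomial has the normal-ordered form
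$$
I_{q'}(f_{q'})=\sum_{j=0}^{q'}\binom{q'}j\big\langle f_{q'},(\nabla^*)^{\otimes j}\otimes\nabla^{\otimes(q'-j)}\big\rangle. \tag{8}
$$
The term $j=0$ commutes with $B$. Each term with $0<j<q'$ factors through a flattening of $f_{q'}$. Its commutator with $B$, multiplied by $(1+N)^{-Q}$, therefore has norm at most $C\eta$, and (7) applies.

For $j=q'$, Leibniz's rule expresses the commutator as a combination of the operators
$$
\mathrm{Sym}\circ(\nabla^{q'-r})^*\circ\iota_r\circ\nabla^{q-r},\qquad1\le r\le q .
$$
Here $\iota_r(y)=f_{q'}\otimes y$. The first $q'-r$ indices of this tensor are contracted by $(\nabla^{q'-r})^*$. The last $q$ indices are symmetrized and form the factor $\mathcal K$.

The term $r=q=q'$ contributes exactly $f$. In every other term $1\le r<q'$, because $q'\ge q$. This is why degrees are replaced in increasing order.

It remains to bound $\|J_M\iota_r\|$ for these terms. We may omit $\mathrm{Sym}$ and work with $(\mathbb R^d)^{\otimes q}$ in place of $\mathcal K$, since symmetrizing all $M+1$ factors commutes with $J_M$.

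Let $M_r$ be the flattening of $f_{q'}$. The operator $\iota_r^*\tau_b\iota_r$ applies $M_rM_r^{\mathsf T}$ to $r$ indices of factor $b$ and exchanges its other indices with those of $y$. Its norm is thus at most $\eta^2$.

For $b\ne b'$, the product $\tau_b\tau_{b'}$ equals $\tau_{b'}$ times the transposition of $b$ and $b'$, and that transposition commutes with $\iota_r$. Expanding $J_M^2$ gives $\|J_M\iota_r\|^2\le CM+\eta^2M^2$. ∎

Let $E_j$ be the projection onto degrees in $[j^2,(j+1)^2)$.

**Lemma 2.** *Fix integers $l$ and $j_*$. If $\eta$ is small enough and $\min(j,j')\le j_*$, then*
$$
\|E_{j'}e^{\mathrm iy_s}E_j\|\le C(l)\,(1+|s|)^{2l}\,(1+|j-j'|)^{-l}.
$$
*The constant $C(l)$ does not depend on $j_*$.*

*Proof.* In this proof $\nabla$ is the gradient in $(z,\xi)$. We have $e^{-\mathrm iy_s}Ne^{\mathrm iy_s}=N+V$, where
$$
V=\mathrm i(\nabla y_s\cdot\nabla)^*-\mathrm i\,\nabla y_s\cdot\nabla+|\nabla y_s|^2 .
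$$
The operator $V$ changes degrees by at most $2Q$.

By the product formula, the nonconstant Hermite components of $|\nabla y_s|^2$ are combinations of contractions $f_{q'}\otimes_rf_{q''}$ with $1\le r<\max(q',q'')$. Each has norm at most $C\eta$. Hence $|\nabla y_s|^2$ has mean at most $C|s|^2$ and standard deviation at most $C\eta|s|^2$.

Let $\psi$ have degree at most $D$. If $\eta$ is small in terms of $D$, Hölder's inequality and hypercontractivity give $\||\nabla y_s|^2\psi\|\le C|s|^2\|\psi\|$. Applying this to the partial derivatives of $\psi$ gives $\|\nabla y_s\cdot\nabla\psi\|\le C|s|\sqrt D\|\psi\|$. The adjoint term is bounded by duality. Thus
$$\|V\psi\|\le C(1+|s|)^2\sqrt{1+D}\,\|\psi\|.$$

For $j\le j_*$ it follows that
$$
\|(N-j^2)^le^{\mathrm iy_s}E_j\|=\|(N-j^2+V)^lE_j\|\le C(l)(1+|s|)^{2l}(1+j)^l .
$$
On the range of $E_{j'}$ we have $|N-j^2|\ge(|j-j'|-1)(1+j)$. This proves the claim when $j\le j_*$. The other case follows by taking adjoints. ∎

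Consider the functions $h_t$, $e^{\pm h_t}$ and their partial derivatives. Each has the form $\varphi=\int e^{\mathrm iy_s}\hat\varphi(ds)$ with $\int(1+|s|)^l|\hat\varphi|(ds)\le C(l)$ for every $l$. For the exponentials, this holds because these norms are submultiplicative. So Lemma 2 applies to all such $\varphi$, with the factor involving $s$ removed.

For a large integer $m$, define
$$
\Pi_0=\sum_{j<m^2}E_j,\qquad\Pi_1=\sum_{j<2m^2}E_j,\qquad\Lambda=\sum_j\Big(1+\frac{\min(j,m^2)}m\Big)^{2Q+3}E_j,
$$
$$
A=\Pi_1\mathcal G\Pi_1-\epsilon(\Lambda^2-1).
$$
The operator $A$ is bounded, does not depend on $(f,\tilde f)$, and satisfies $A1=A^*1=0$.

**Lemma 3.** *Given $\epsilon\in(0,1)$, take $m$ large and then $\eta$ small. For every $h=h_t$ there is $D$ with $\|D\|_\sharp\le C(m)$ such that, for all $\psi\in\mathcal H$,*
$$
\mathrm{Re}\langle\psi,(\partial_th+e^hAe^{-h})\psi\rangle\le3\epsilon\|\psi\|^2+\mathrm{Re}\langle c'\Pi_0\psi,D\Pi_0\psi\rangle .
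$$

*Proof.* We use Lemma 2 with $j_*=2m^2$ and with $l$ large in terms of $Q$.

*High degrees.* The ratio of the eigenvalues of $\Lambda$ on $E_j$ and $E_{j'}$ differs from one by at most $C(1+|j-j'|)^{2Q+3}/m$. It equals one when $j,j'\ge m^2$. Summing over block diagonals gives $\|\Lambda e^{\pm h}\Lambda^{-1}-e^{\pm h}\|\le C/m$. For large $m$, therefore,
$$
-\epsilon\,\mathrm{Re}\langle\psi,e^h(\Lambda^2-1)e^{-h}\psi\rangle\le\epsilon\|\psi\|^2-\tfrac\epsilon2\|\Lambda\psi\|^2. \tag{9}
$$

The operator $\partial_th+e^h\Pi_1\mathcal G\Pi_1e^{-h}$ has norm at most $Cm^{2Q+2}$. Also $\|(1-\Pi_0)\psi\|\le m^{-2Q-3}\|\Lambda\psi\|$. Replacing $\psi$ by $\Pi_0\psi$ in its quadratic form thus costs at most $C\|\Lambda\psi\|^2/m$, which (9) absorbs.

So assume $\psi=\Pi_0\psi$ and $\|\psi\|=1$. For $j\ge2m^2$, Lemma 2 gives $\|E_je^{\pm h}\psi\|\le C(l)m^2j^{-l}$. We may therefore delete both factors $\Pi_1$ at a cost of $C/m$.

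*Low degrees.* Duhamel's formula reads
$$
[B,e^{\mathrm iy_s}]=\mathrm is_1e^{\mathrm iy_s}f+\mathrm i\int_0^1e^{\mathrm i\tau y_s}D_s\,e^{\mathrm i(1-\tau)y_s}\,d\tau .
$$
Lemma 2 bounds $\|(1+N)^Qe^{\mathrm i(1-\tau)y_s}\Pi_0\|$ by $C(m)$ times a power of $1+|s|$. Integrate against $\hat\varphi$ and apply Lemma 1 and (7). On the range of $\Pi_0$ we obtain
$$
[B,\varphi]=(\partial_u\varphi)f+D_\varphi,\qquad\|D_\varphi\|_\sharp\le C(m). \tag{10}
$$

Write $h_u,h_v$ for partial derivatives. Then $e^{\pm h}Be^{\mp h}=B\mp h_uf+D_\pm$ on this range, with $\|D_\pm\|_\sharp\le C(m)$. The identity $e^{\mp h}ce^{\pm h}=c\pm h_vf$ is exact. Hence
$$
\mathrm{Re}\langle\psi,e^h\mathcal Ge^{-h}\psi\rangle=\mathrm{Re}\langle(c+h_vf)\psi,(B-h_uf+D_+)\psi\rangle-\mathrm{Re}\langle(c-h_vf)\psi,(B+h_uf+D_-)\psi\rangle .
$$
Put $b=f^*B$ and $D=D_+-D_-$. By the last bound in (7), the right side equals
$$
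2\,\mathrm{Re}\langle h_v\psi,b\psi\rangle-2\,\mathrm{Re}\langle f^*c\psi,h_u\psi\rangle+\mathrm{Re}\langle c'\psi,D\psi\rangle+O(C(m)\eta).
$$

Gaussian integration by parts gives
$$
2\,\mathrm{Re}\langle f^*c\psi,h_u\psi\rangle=\langle\psi,(vh_u-\|f\|^2h_{uv})\psi\rangle .
$$
By (8), $u=b+b^*+Z$ with $Z$ symmetric and $\|Z\Pi_0\|\le C(m)\eta$. Using (10) for $\varphi=h_v$, and then (7),
$$
2\,\mathrm{Re}\langle h_v\psi,b\psi\rangle=\langle\psi,(uh_v-[b,h_v]-Zh_v)\psi\rangle=\langle\psi,(uh_v-\|f\|^2h_{uv})\psi\rangle+O(C(m)\eta).
$$
The difference of the last two main terms is $\langle\psi,(uh_v-vh_u)\psi\rangle$. By (3), it cancels $\langle\psi,(\partial_th)\psi\rangle$. ∎

### 5.3 The flow on $n$ samples

Write $\mathcal H^{\otimes n}=\mathcal H_0^{\otimes n}\otimes\mathcal F$, where $\mathcal F$ is the $L^2$ space of the $\mathcal K'$-components of $\xi_1,\dots,\xi_n$. The Hermite expansion identifies
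$$
\mathcal F=\bigoplus_{M\ge0}\mathrm{Sym}^M(\mathbb C^n\otimes\mathcal K').
$$
Under the unitary group of the complexification of $\mathcal K'$, this space splits into isotypic components $\mathcal F_\mu$, indexed by Young diagrams $\mu$.

Let the symmetric group $S_M$ permute only the $\mathcal K'$ factors of $(\mathbb C^n\otimes\mathcal K')^{\otimes M}$. By Schur–Weyl duality, $\mathcal F_\mu$ lies in the $\mu$-isotypic component of this action, where $M=|\mu|$.

The *content* $\mathrm{ct}(\square)$ of a box is its column index minus its row index. We use two classical facts.

- **Jucys–Murphy elements** [OV96]. The elements $X_b=\sum_{b'<b}(b'\,b)$ commute. The irreducible representation $\mu$ has a joint eigenbasis indexed by standard tableaux, in which $X_b$ acts by the content of the box containing $b$.
- **The hook walk** [GNW79]. Start at a uniform box of $\mu$. Repeatedly jump to a uniform box among those to the right in the same row or below in the same column. The final corner has the law of the box containing $M$ in a uniform standard tableau.

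For $\rho:\mathbb Z\to\mathbb R$, let $\hat\rho$ multiply $\mathcal F_\mu$ by $\sum_{\square\in\mu}\rho(\mathrm{ct}(\square))$. In degree $M$, it equals $\sum_b\rho(X_b)$. Let $J$ be the operator on $\mathcal F\otimes\mathcal K'$ that acts as $J_M$ in degree $M$.

The operators $\hat\rho$ and $J$ commute with each other. They also commute with the degree operator of each sample, which acts only on the $\mathbb C^n$ factors.

In degree $M$, the map $\psi\mapsto(c'_i\psi)_{i\le n}$ is $\sqrt M$ times the inclusion that singles out the last tensor factor. Under it, $J$ corresponds to $X_M$. Therefore
$$
c_i'\,\hat\rho=(\hat\rho+\rho(J))\,c_i' . \tag{11}
$$

Moreover, $\sum_i(c_i')^*\,1\{|J|\le r\}\,c_i'$ acts on $\mathcal F_\mu$ as a scalar that is at most
$$
\#\big\{\square\in\mu:\ |\mathrm{ct}(\square)|\le r+\sqrt{|\mu|}\big\}. \tag{12}
$$
To see this, note that on symmetric tensors the quadratic form of $1\{|X_M|\le r\}$ is unchanged by conjugation by $S_M$. Averaging over conjugates gives a central element. The scalar is thus $M$ times the probability that the hook walk ends at a corner $(j,j')$ with $|j-j'|\le r$.

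Such a walk starts in the rectangle $[1,j]\times[1,j']$. Since $jj'\le M$, both sides of this rectangle are at most $r+\sqrt M$. This proves (12).

Let $\mathbf A=\sum_iA_i$, where $A_i$ is the operator $A$ acting on sample $i$.

**Lemma 4.** *Given $\epsilon\in(0,1)$, there exist $L,\Delta_0>0$ with the following property. Fix $\delta>0$ and put $\rho(r)=\epsilon+L\,1\{|r|\le2\delta n\}$. If $\eta$ is small enough and $n$ is large enough, then for all $t$ and all $0<\Delta\le\Delta_0$,*
$$
\big\|e^{-\Delta\hat\rho}\,e^{H_{t+\Delta}}e^{\Delta\mathbf A}e^{-H_t}\big\|\le e^{7\epsilon\Delta n}.
$$

*Proof.* Take $m$ from Lemma 3, and put $\mathcal L_t=\partial_tH_t+e^{H_t}\mathbf Ae^{-H_t}$. We first show that every unit vector $\psi$ satisfies
$$
\mathrm{Re}\langle\psi,\mathcal L_t\psi\rangle\le6\epsilon n+\langle\psi,\hat\rho\psi\rangle. \tag{13}
$$
By Lemma 3, the left side is at most $3\epsilon n+\mathrm{Re}\,S(\psi,\psi)$, where
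$$
S(\psi,\psi')=\sum_i\langle c_i'\Pi_{0,i}\psi,\ D_i\Pi_{0,i}\psi'\rangle .
$$
This form has norm at most $C(m)n$. It pairs degree $M$ of $\mathcal F$ in $\psi$ with degree $M-1$ in $\psi'$.

Let $\widehat M$ be the degree operator of $\mathcal F$. Put $\Gamma=C(m)^2/\epsilon^2$ and $\psi_1=1\{\widehat M\le\Gamma n\}\psi$. Then
$$
|S(\psi-\psi_1,\psi)|\le\epsilon\sqrt n\,\|\widehat M^{1/2}\psi\|\le\epsilon n+\epsilon\langle\psi,\widehat M\psi\rangle .
$$

The remaining term is $S(\psi_1,\psi)=S(\psi_1,\psi_1)$. We have $c_i'\Pi_{0,i}=\Pi_{0,i}^-c_i'$, where $\Pi_{0,i}^-$ is another degree projection and so commutes with $J$. The definition of $\|\cdot\|_\sharp$ then gives
$$
S(\psi_1,\psi_1)=\sum_i\langle c_i'\psi_1,\Psi_i\rangle,\qquad\|\Psi_i\|\le C(m),\qquad\|J\Psi_i\|\le C(m)\big(\eta\Gamma n+\sqrt{\Gamma n}\big).
$$
Here $\Psi_i$ is the $\mathcal K'$-component of $\Pi_{0,i}^-D_i\Pi_{0,i}\psi_1$. We used that projecting all factors onto $\mathcal K'$ commutes with $J_M$.

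Split $c_i'\psi_1$ according to the spectrum of $J$. Since $\sum_i\|c_i'\psi_1\|^2\le\Gamma n$, the part with $|J|>\delta n$ contributes at most
$$
C(m)\sqrt\Gamma\,\big(\eta\Gamma n+\sqrt{\Gamma n}\big)/\delta .
$$
This is at most $\epsilon n$ for small $\eta$ and large $n$.

Let $\widehat M_\delta$ count the boxes with $|\mathrm{ct}|\le2\delta n$. For large $n$ we have $\sqrt{\Gamma n}\le\delta n$. By (12), the part with $|J|\le\delta n$ contributes at most
$$
C(m)\sqrt n\,\langle\psi,\widehat M_\delta\psi\rangle^{1/2}\le\epsilon n+L\langle\psi,\widehat M_\delta\psi\rangle,\qquad L=C(m)^2/\epsilon .
$$
Since $\hat\rho=\epsilon\widehat M+L\widehat M_\delta$, this proves (13). Note that $L$ does not depend on $\delta$.

Every ingredient of $\mathcal L_t$, other than $c_i'$ and its adjoint, commutes with $\hat\rho$. By (11), for $s\le1/(L+1)$ we have $e^{-s\hat\rho}\mathcal L_t=\mathcal L_t^{(s)}e^{-s\hat\rho}$, where $\|\mathcal L_t^{(s)}-\mathcal L_t\|\le C(m)(L+1)sn$. Choose $\Delta_0\le1/(L+1)$ so that this bound is at most $\epsilon n$ for $s\le\Delta_0$.

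Then $\psi_s=e^{-s\hat\rho}e^{H_{t+s}}e^{s\mathbf A}e^{-H_t}\psi$ satisfies
$$
\frac12\frac d{ds}\|\psi_s\|^2=\mathrm{Re}\langle\psi_s,(\mathcal L_{t+s}^{(s)}-\hat\rho)\psi_s\rangle\le7\epsilon n\|\psi_s\|^2 .
$$
Gronwall's inequality finishes the proof. ∎

### 5.4 The Capelli filter

The damping $e^{-\Delta\hat\rho}$ depends on $f$, so it cannot be part of $T$. We now obtain the same effect from an operator that does not depend on $f$.

Decompose the $L^2$ space of $(\xi_1,\dots,\xi_n)$ into isotypic components $\lambda$, this time for the unitary group of the whole space $\mathcal K$. In any orthonormal basis of $\mathcal K$, let $\partial$ be the $n\times\dim\mathcal K$ matrix of partial derivatives. Let $\partial^*$ be the matrix of their Gaussian adjoints.

For $\zeta\in\mathbb C\setminus\mathbb R$, define
$$
\mathsf C(\zeta)=\sum_{r\ge0}\frac1{\zeta(\zeta-1)\cdots(\zeta-r+1)}\sum_{|I|=|I'|=r}\det(\partial^*_{I,I'})\det(\partial_{I,I'}).
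$$
The Capelli identities and their generating series ([HU91]; [OO98, Corollary 6.8 and Theorem 12.1]) state that $\mathsf C(\zeta)$ acts on the component $\lambda$ as the scalar
$$
c_\lambda(\zeta)=\prod_{j\ge1}\frac{\zeta+\lambda_j-j+1}{\zeta-j+1}=\prod_{\square\in\lambda}\Big(1+\frac1{\zeta+\mathrm{ct}(\square)}\Big).
$$
Those references work with monomials. Sending monomials to Hermite polynomials turns multiplication by a coordinate into $\partial^*$.

Choose a basis that contains $e_0$, and let $\partial_0$ be the gradient in the $n$ variables $\langle e_0,\xi_i\rangle$.

**Lemma 5.** *On $\mathcal H_0^{\otimes n}\otimes\mathcal F_\mu$,*
$$
\mathsf C(\zeta)=c_\mu(\zeta)\,\big(1+\partial_0^*\,U\,\partial_0\big),
$$
*where $U$ acts on $\mathbb C^n\otimes\mathcal F_\mu$ and $\|U\|\le1/|\mathrm{Im}\,\zeta|$.*

*Proof.* The minors that avoid the column $e_0$ sum to the Capelli operator $\mathsf C'(\zeta)$ of $\mathcal K'$. It acts on $\mathcal F_\mu$ as $c_\mu(\zeta)$.

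Every other minor is linear in that column. Hence $\mathsf C-\mathsf C'=\partial_0^*\widetilde U\partial_0$ for some degree-preserving operator $\widetilde U$ on $\mathbb C^n\otimes\mathcal F$.

To identify $\widetilde U$, restrict to functions of degree one in the variables $\langle e_0,\xi_i\rangle$. They form a copy of $\mathbb C^n\otimes\mathcal F$, on which $\widetilde U=\mathsf C-\mathsf C'$. The orthogonal projections onto the components $\lambda$ and $\mu$ commute. By the branching rule, on this subspace $\lambda$ is $\mu$ with one box $\square$ added.

So $\widetilde U$ is normal, preserves $\mu$, and has eigenvalues $c_\lambda-c_\mu=c_\mu(\zeta)/(\zeta+\mathrm{ct}(\square))$. ∎

**Lemma 6.** *Given $\kappa\in(0,1)$ and $L'>0$, there exists $\delta>0$ with the following property. For large $n$ there is a bounded operator $\mathsf F$, independent of $(f,\tilde f)$, with $\mathsf F1=\mathsf F^*1=1$ and*
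$$
\big\|e^{H_t}\,\mathsf F\,e^{-H_t}e^{\hat\sigma}\big\|\le e^{C\kappa n},\qquad\sigma(r)=\kappa+L'\,1\{|r|\le2\delta n\}.
$$
*The constant $C$ does not depend on $\kappa$ or $L'$.*

*Proof.* Write $H=H_t$. Choose $n'=Cn$ so that $|\partial_0H|^2\le n'/2$ for every admissible $H$. Let $\mathbf N$ be the total Hermite degree in $\xi_1,\dots,\xi_n$, and put $Y=(1+\mathbf N/n')^{-1}$. With $M=\lceil\kappa n\rceil$, define
$$
\zeta_j=-n\big((j/M)^{4/3}e^{\mathrm i\pi/6}+\mathrm i\delta\big),\qquad\mathsf F=e^{-8\kappa\mathbf N}\,Y\prod_{j=1}^M\big(\mathsf C(\zeta_j)Y\big).
$$
This operator is a scalar on each component $\lambda$, and the scalar is one for the empty diagram.

*Conjugating the factors.* All factors, and $H$, preserve $\mathcal H_0^{\otimes n}\otimes\mathcal F_\mu$. We work on this space, where $\mathbf N=\partial_0^*\partial_0+|\mu|$. Put $\|\psi\|_+^2=\|\psi\|^2+\|\partial_0\psi\|^2/n'$, and let $\|\cdot\|_-$ be the dual norm. We have
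$$
\mathrm{Re}\langle\psi,e^H\mathbf Ne^{-H}\psi\rangle=\|\partial_0\psi\|^2-\|(\partial_0H)\psi\|^2+|\mu|\,\|\psi\|^2 .
$$
This identity and Lemma 5 give three bounds.

- By Gronwall's inequality, $\|e^He^{-8\kappa\mathbf N}e^{-H}\|\le e^{4\kappa n'-8\kappa|\mu|}$.
- By the Lax–Milgram lemma, $\|e^HYe^{-H}\|_{-\to+}\le2$.
- Since $\|(\partial_0\pm\partial_0H)\psi\|\le\sqrt{2n'}\|\psi\|_+$, we have $\|e^H\mathsf C(\zeta)e^{-H}\|_{+\to-}\le|c_\mu(\zeta)|\,(1+2n'/|\mathrm{Im}\,\zeta|)$.

Now $|\mathrm{Im}\,\zeta_j|\ge\frac n2(j/M)^{4/3}$, and $\prod_j(M/j)\le e^M$. Multiplying the bounds gives
$$
\|e^H\mathsf Fe^{-H}\|\le e^{C\kappa n}\prod_{\square\in\mu}\Big(e^{-8\kappa}\prod_{j=1}^M\Big|1+\frac1{\zeta_j+\mathrm{ct}(\square)}\Big|\Big). \tag{14}
$$

*The factor of one box.* Use $\log|1+x|\le\mathrm{Re}\,x+|x|^2/2$ and a Riemann sum. For fixed $\delta$, uniformly in real $r$,
$$
\sum_{j=1}^M\log\Big|1+\frac1{\zeta_j+r}\Big|\le\frac{3\kappa}4\,\mathrm{Re}\int_0^1\frac{s^{-1/4}\,ds}{\omega-se^{\mathrm i\pi/6}}+o(1),\qquad\omega=\frac rn-\mathrm i\delta .
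$$
The same integral over $(0,\infty)$ equals $-\pi\sqrt2\,e^{-\mathrm i\pi/8}(-\omega)^{-1/4}$. Since $\arg(-\omega)\in(0,\pi)$, its real part is at most
$$-\pi\sqrt2\cos(3\pi/8)\,|\omega|^{-1/4}\le-|\omega|^{-1/4}.$$
The integral over $(1,\infty)$ has modulus at most $\int_1^\infty2s^{-5/4}ds=8$.

For large $n$, the sum is therefore at most $7\kappa-\frac{3\kappa}4|\omega|^{-1/4}$. If $|r|\le2\delta n$, then $|\omega|\le3\delta$. Choose $\delta$ with $\frac{3\kappa}4(3\delta)^{-1/4}\ge L'$.

Each box in (14) then contributes at most $e^{-\sigma(\mathrm{ct}(\square))}$, which is the claim. The case $H=0$ shows that $\mathsf F$ is bounded. ∎

### 5.5 Proof of Proposition 3

Choose the parameters in the following order.

1. Given $\epsilon$, take $m$, $L$ and $\Delta_0$ from Lemmas 3 and 4.
2. Take $\Delta\le\Delta_0$ such that $\pi/(2\Delta)$ is an integer.
3. Take $\delta$ and $\mathsf F$ from Lemma 6, with $\kappa=\epsilon\Delta$ and $L'=L\Delta$. Then $\sigma=\Delta\rho$.
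4. Take $\eta$ small and $n$ large.

Lemmas 4 and 6 give, for every $t$,
$$
\big\|e^{H_{t+\Delta}}\,\mathsf Fe^{\Delta\mathbf A}\,e^{-H_t}\big\|\le e^{C\epsilon\Delta n}.
$$
Set $T=(\mathsf Fe^{\Delta\mathbf A})^{\pi/(2\Delta)}$. Then $T1=T^*1=1$, and multiplying the bounds gives (4) with $C\epsilon$ in place of $\epsilon$. Since $C$ does not depend on $\epsilon$, the proposition follows. ∎

### 5.6 Proof of Theorem 2

Condition on the noise. This is allowed because Theorem 1 is uniform over networks.

Consider a graph with two terminals joined by at least one path, and with $|E|\le e^{Cn}$ edges. Suppose the edges have heights $n^{-1}\sum_i\ell_{e,i}(\Theta_e^{\mathsf T}x_i)+r_e$, with $r_e$ deterministic. Its *bottleneck value* $b(X)$ is the minimum, over paths between the terminals, of the largest height on the path.

Give each edge the conductance $e^{-\beta n\cdot\text{height}}$. An optimal path shows that $\mathrm{Cap}\ge e^{-\beta nb}/|E|$. The edges of height at least $b$ contain a cut, so $\mathrm{Cap}\le|E|e^{-\beta nb}$. Apply Theorem 1 and then let $\beta\to\infty$. We obtain
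$$
b(X)-b(G)\to0\quad\text{in probability.} \tag{15}
$$
Joining graphs in series takes the maximum of their bottleneck values. Joining them in parallel takes the minimum.

With high probability both risks are $C$-Lipschitz. Take an $\alpha$-net of $\mathcal C_p$ and join points at distance at most $3\alpha$. Give each edge the risk at one of its endpoints as its height. Attach terminals to two net points by edges carrying the risks at those points.

Every continuous path is shadowed by a path in this graph. By convexity, every edge can be replaced by a segment in $\mathcal C_p$. So the bottleneck value is within $C\alpha$ of the barrier between any points within $\alpha$ of the two net points.

For (a), join these graphs in parallel over the pairs of net points within $\alpha$ of $\mathcal U$ and $\mathcal U'$.

For (b), take two copies of the graph for each pair $(\Theta,\Theta')$. Subtract $\widehat R_n(\Theta)$ from all heights in one copy, and $\widehat R_n(\Theta')$ in the other. Join the two copies in parallel, and join the results in series over all pairs. The heights now involve $2k$ projections.

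In both cases the graph has at most $e^{C(\alpha)n}$ edges. Apply (15) and let $\alpha\to0$.

For (c), the same construction shows that $V(X)-V(G)\to0$ in probability, where
$$
V=\sup_{\Theta,\Theta'}\min\big\{\mathrm{Bar}(\Theta,\Theta')-t,\ s-\widehat R_n(\Theta),\ s-\widehat R_n(\Theta')\big\}.
$$
The event $\mathrm{Conn}(s,t;G)$ implies $V(G)\le0$. Failure of $\mathrm{Conn}(s-\delta,t+\delta;X)$ implies $V(X)\ge\delta$. ∎

### 5.7 Proof of Theorem 3

Condition on the noise. We may assume $\nu_0(\mathcal U)>0$, since otherwise both times are infinite.

Collapse level $0$ to a single state $o$. The chain is reversible for the measure $\pi$ that gives $o$ mass one and has density $p_j$ on level $j$. For fixed data, the densities are bounded above and below, so return times to $o$ have exponential tails.

Let $\mathcal E$ be the Dirichlet form, let $\mathcal T_t$ be the target set, and put
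$$
\kappa(t)=\inf\{\mathcal E(F):\ F(o)=1,\ F=0\text{ on }\mathcal T_t\}.
$$
By the Dirichlet principle, $\kappa(t)$ is the probability that an excursion from $o$ visits $\mathcal T_t$. By Kac's formula, excursions have mean length $m+1$. Wald's identity gives
$$
1/\kappa(t)\le\mathrm{Time}(t)\le(m+1)/\kappa(t). \tag{16}
$$

The target depends on the data, so we replace it by a penalty. With $L=(a+1)/\delta$, put
$$
\mathcal Q=\inf_{F(o)=1}\Big\{\mathcal E(F)+\sum_{j\ge1}\int_{\mathcal U}F(\Theta,j)^2\,e^{Ln(t-\widehat R_n(\Theta))}\,p_j(\Theta)\,\nu_0(d\Theta)\Big\}.
$$
Then
$$
\kappa(t)/4\le\mathcal Q\le\kappa(t+\delta)+me^{-(a+1)n}. \tag{17}
$$
The lower bound follows from $\mathcal E(F1_{\mathcal T_t^c})\le2\mathcal E(F)+4\int_{\mathcal T_t}F^2d\pi$. For the upper bound, insert the minimizer for $\kappa(t+\delta)$, which takes values in $[0,1]$.

Two changes turn $\mathcal Q$ into a capacity in the sense of Definition 2.

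First, each Metropolis conductance is a minimum of two Gibbs weights. Within a factor of two, it can be replaced by those weights in series, because
$$
\min_y\big\{p(F-y)^2+p'(y-F')^2\big\}=\frac{pp'}{p+p'}(F-F')^2 .
$$

Second, let $G'$ be an independent copy of $G$. By Theorem 1 with $\mathcal A=\{1\}$, the partition functions satisfy $n^{-1}\log(Z_\beta(X)/Z_\beta(G'))\to0$ in probability for each $\beta$. With high probability this expression is $C$-Lipschitz in $\beta$, so the convergence is uniform on $[0,\mathsf K]$. The same holds with $G$ in place of $X$.

We may therefore use the constants $Z_j(G')$ in both models, at the cost of a factor $e^{o_{\mathbb P}(n)}$.

Conditioning on $G'$, Theorem 1 gives $\mathcal Q(X)=e^{o_{\mathbb P}(n)}\mathcal Q(G)$. By (16) and (17),
$$
\kappa(t+\delta;X)\ge\frac{e^{-o_{\mathbb P}(n)}}{\mathrm{Time}(t;G)}-me^{-(a+1)n}.
$$
When $\mathrm{Time}(t;G)\le e^{an}$, the last term is negligible, and (16) finishes the proof. The argument is symmetric in $X$ and $G$. ∎

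### 5.8 Proofs of Propositions 1 and 2

**Proof of Proposition 1.** We use Schur's bound: $\|A\circ A'\|_{\rm op}\le\|A\|_{\rm op}$ when $A$ and $A'$ are positive semidefinite and $A'$ has unit diagonal. It shows that, for $r\ge1$, the matrix $U_r$ with columns $w_j^{\otimes r}$ has norm at most $\|W\|_{\rm op}$.

*(a)* Let $b_q$ be the normalized Hermite coefficients of $\sigma$. Then
$$
(f_\theta)_q=\frac{b_q}{\sqrt{q!}}\sum_j\theta_jw_j^{\otimes q}.
$$
Hence $\|f_\theta^{(q)}\|_{L^2}^2\le Cb_q^2$, which gives condition 1. The flattenings are multiples of $U_r\,\mathrm{diag}(\theta)\,U_{q-r}^{\mathsf T}$, which gives (2). This argument uses only that $\sigma$ is square integrable.

The vector $x$ is a centered Lipschitz function of $z$, hence subgaussian. Assumption 2 follows by the usual net argument.

*(b)* Write $\bar x_j=\sigma(z_j)$ by the quantile transform. Apply the computation in (a) with $W=I$ and with $\Sigma^{1/2}\theta$ in place of $\theta$. The vector $x$ is again subgaussian.

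*(c)* Let $\theta_j$ be the columns of $T_\theta$. Let $b_q$ be the normalized Hermite coefficients of $\sigma'$, so that $b_0=0$. The product formula gives
$$
f_\theta=\sum_{q\ge1}\frac{b_q}{\sqrt{q!}}\,I_{q+1}(\mathrm{Sym}\,t_q)+\sum_j\langle\theta_j,w_j\rangle\,\sigma''(w_j^{\mathsf T}z),\qquad t_q=\sum_j\theta_j\otimes w_j^{\otimes q}.
$$
The second sum is covered by the computation in (a). Its coefficient vector has Euclidean norm at most $\mathsf R$ and entries at most $\alpha_n$.

In the first sum, $\|t_q\|_F\le C$, so the $q$-th term has squared norm at most $C(q+1)b_q^2$. This is summable because $\sigma'$ is Lipschitz.

Up to transposition, every flattening of $t_q$ is the matrix with columns $\theta_j\otimes w_j^{\otimes r}$ times $U_{q-r}^{\mathsf T}$, for some $0\le r<q$. By Schur's bound, its norm is at most $\|T_\theta\|_{\rm op}\|W\|_{\rm op}$. This proves Assumption 3.

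For Assumption 2, take any unit vector $\theta$. We have $\mathbb Ef_\theta=0$ and
$$
\|\nabla f_\theta\|\le\|T_\theta\sigma'(W^{\mathsf T}z)\|+C\|T_\theta^{\mathsf T}z\| .
$$
Both $z$ and $\sigma'(W^{\mathsf T}z)$ are centered and subgaussian. So the right side has $L^r$ norm at most $C\sqrt r$ for $r\ge2$. The Gaussian inequality $\|f-\mathbb Ef\|_{L^r}\le C\sqrt r\,\|\nabla f\|_{L^r}$ now gives $\|f_\theta\|_{\psi_1}\le C$.

Also $\|x\|\le C\sqrt m\,\|z\|$ and $m\le\|W\|_{\rm op}^2d$. Hence $\max_i\|x_i\|\le C\sqrt p$ outside an event of probability at most $e^{-\sqrt p}$. For independent rows with these two properties and $n\asymp p$, [ALPT11, Theorem 1 and Remark 2] gives $\|X\|_{\rm op}\le C\sqrt n$ with probability at least $1-2e^{-c\sqrt p}$. ∎

**Proof of Proposition 2.** Condition 1 follows from $\sum_qq\|f^{(q)}\|_{L^2}^2=\mathbb E\|\nabla f\|^2$.

For (2), let $A$ and $A'$ be unit tensors of orders $r$ and $q-r$. Put $\zeta=z+\mathrm iz'$, where $z'$ is an independent copy of $z$. Let $A(\zeta)\in\mathbb C^d$ be the contraction of $A$ with $\zeta^{\otimes(r-1)}$, and define $A'(\zeta)$ likewise.

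Since $\mathrm{He}_j(z)=\mathbb E_{z'}\zeta^{\otimes j}$, integration by parts gives
$$
q!\,\langle f_q,A\otimes A'\rangle=\mathbb E\big[A(\zeta)^{\mathsf T}\,\nabla^2f(z)\,A'(\zeta)\big].
$$
Complex Gaussian monomials are orthogonal, so $\mathbb E\|A(\zeta)\|^2\le C(q)$. Hypercontractivity gives the same bound for the fourth moment. By Hölder's inequality, $\|f_q\|_\flat\le C(q)\,(\mathbb E\|\nabla^2f\|_{\rm op}^2)^{1/2}$. ∎
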